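# An exact continuous metal-insulator transition in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a two-dimensional (2D) tight-binding Hamiltonian, with disorder correlated along rows and columns, has a metallic phase of finite dc conductivity $\sigma(n_s,T)=\sigma(n_s,0)+A(n_s)T^2+O(T^4)$, with $A>0$ ($n_s$ is the carrier density). The residual conductivity vanishes continuously at a metal-insulator transition, where $\sigma\propto T^x$ and dynamical scaling holds with an explicit scaling function. No dephasing or mean-field limit is used. The exponents measured in silicon are among those that can be realized.

---

In sufficiently disordered Si inversion layers, Feng, Popović, Washburn, and Dobrosavljević [1] observed a conductivity

$$\sigma(n_s,T)=\sigma(n_s,0)+A(n_s)T^2,\qquad A>0. \tag{1}$$

The extrapolated $\sigma(n_s,0)$ fell to $10^{-3}e^2/h$ near the metal-insulator transition (MIT). With $\delta_n=(n_s-n_c)/n_c$, the data obeyed

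$$\sigma=T^x\,\Phi(\delta_n/T^{1/z\nu}),\qquad \sigma(n_s,0)\propto\delta_n^{\mu},\qquad \mu=xz\nu, \tag{2}$$

where $x=2.55\pm0.3$, $z\nu=1.32\pm0.01$, and $\mu=2.99\pm0.01$. Similar scaling has since been reported in other devices [2]. However, all of these statements about $T=0$ are extrapolations. Single-parameter scaling requires $x=0$ in 2D [3], although violations have been proposed [4]. Models in which $\sigma$ does vanish continuously assume dephasing between puddles [5], or infinitely many orbitals per site [6]. Correlated disorder can produce bands of extended states in 2D [7], but those results do not give a finite bulk conductivity that falls continuously to zero. To our knowledge, Eqs. (1) and (2) have not been established for any closed 2D system with finitely many orbitals per site.

Here we prove them for such a system, for every $x>0$ and $z\nu\geq1$ with $\mu>1$. This is an existence result. The model has specially correlated disorder, and we do not claim that it describes the microscopic state of a Si device.

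The building block is a chain with three orbitals per cell, whose amplitudes are $u_n$, $\phi_n$, and $\chi_n$. The first two form a conducting backbone, and the third is a localized level hybridized with it. The chain Hamiltonian $H_1$ acts as

$$
\begin{aligned}
u_n&\mapsto \phi_{n+1}-\phi_n,\\
\phi_n&\mapsto -3\phi_n+u_{n-1}-u_n+\sqrt{r_n}\,\chi_n,\\
\chi_n&\mapsto \Delta\chi_n+\sqrt{r_n}\,\phi_n ,
\end{aligned}\tag{3}
$$

with $\Delta=3/2$. The $r_n\in[0,1]$ are independent, with probability density $(x+1)r^x$. The 2D Hamiltonian is

$$H=H_1\otimes1+1\otimes H_1',$$

where $H_1'$ is an independent copy of $H_1$. It is real, bounded, and ergodic, and it describes nearest-neighbor hopping on a connected lattice with nine orbitals per cell.

We set $\hbar$, $k_B$, and the lattice constant to 1. We write $\langle\cdot\rangle$ for the disorder average and ${\rm Tr}$ for the trace per cell of the infinite system, which is the same for almost every sample. The conductivity is given by the Kubo formula [8],

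$$\sigma=\lim_{\eta\to0}e^2\!\int\!\Lambda(dE,dE')\,\frac{f(E')-f(E)}{E-E'}\,\frac{2\eta}{(E-E')^2+4\eta^2}. \tag{4}$$

Here $f$ is the Fermi function at chemical potential $E_F$, and $\Lambda(I,I')={\rm Tr}[1_I(H)\,v\,1_{I'}(H)\,v]$. The velocity is $v=i[H,\hat n]$, where $\hat n$ is the cell index along the first axis. The two axes are statistically equivalent. The limit $T\to0$ is taken last, as in a measurement.

Our main result is that the limit in Eq. (4) exists for all $E_F$ and all $T>0$, and equals

$$\sigma=e^2D\int[-f'(E)]\,dN(E),\qquad 0<D<\infty. \tag{5}$$

The constant $D$ depends only on $x$, and $N$ is the integrated density of states of the *chain*. We also prove that $N$ is constant on $(1,\Delta]$, and that for small $\epsilon>0$ its derivative is analytic, with

$$N'(\Delta+\epsilon)=(x+1)(19/6)^{x+1}\epsilon^x\,[1+O(\epsilon)]. \tag{6}$$

This expansion may be differentiated. Finally, the spectrum of $H$ contains $[0,2]$, and its density of states is bounded near $\Delta$. We first draw the consequences of these statements and then give their proofs.

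Let $\epsilon=E_F-\Delta$ and $\sigma_*=e^2D(x+1)(19/6)^{x+1}$. For $-1/2<\epsilon<0$, $\sigma$ vanishes exponentially as $T\to0$, although $H$ has no gap at $E_F$. For small $\epsilon>0$, it tends to $\sigma_*\epsilon^x[1+O(\epsilon)]$, so the system is a metal. Near the MIT, Eqs. (5) and (6) give

$$\sigma=\sigma_*T^xQ(\epsilon/T)\,[1+O(|\epsilon|+T)],\qquad Q(y)=\int_0^\infty\!\frac{s^x\,ds}{4\cosh^2[(s-y)/2]}. \tag{7}$$

Energies outside the range of Eq. (6) make an exponentially smaller contribution on either side of the transition.

The relation between $E_F$ and $n_s$ depends also on states that carry no current. Fix $0<\beta\le1$. Since the density of states of $H$ is bounded near $\Delta$, we can add finitely many uncoupled trap levels per cell so that the total is $g|E-\Delta|^{\beta-1}$ there. The traps leave Eq. (5) unchanged. Up to exponentially small terms,

$$n_s-n_c=gT^\beta S(\epsilon/T),\qquad S(y)=\int_{-\infty}^\infty\frac{{\rm sgn}(s)\,|s|^\beta\,ds}{4\beta\cosh^2[(s-y)/2]}.$$

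The function $S$ is odd and increasing. Hence, as $(\delta_n,T)\to(0,0)$,

$$\sigma=\sigma_*T^x\,Q\!\left[S^{-1}\!\left(\frac{n_s-n_c}{gT^\beta}\right)\right][1+o(1)]. \tag{8}$$

This is Eq. (2), with $z\nu=1/\beta$ and $\mu=x/\beta$. At fixed $n_s>n_c$, the Sommerfeld expansion shifts $E_F$ by $\pi^2(1-\beta)T^2/6\epsilon$. The same expansion of Eq. (5) then gives Eq. (1) up to $O(T^4)$, with

$$A=\frac{\pi^2}{6}\,x(x-\beta)\,\sigma_*\epsilon^{x-2}\,[1+O(\epsilon)], \tag{9}$$

where $\epsilon$ takes its $T=0$ value. Thus $A>0$ near the MIT whenever $\mu>1$. The choice $x=2.27$, $z\nu=1.32$ puts all three exponents within the error bars of Ref. [1].

We begin the proofs with the density of states. Below, $c$ and $C$ denote positive constants. Eliminating $\chi_n$ from $H_1\psi=z\psi$ gives

$$u_n=u_{n-1}-m_n\phi_n,\qquad \phi_{n+1}=\phi_n+zu_n,\qquad m_n=z+3+\frac{r_n}{\Delta-z}. \tag{10}$$

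Equivalently, $(L-zm)\phi=0$, where $(L\phi)_n=2\phi_n-\phi_{n+1}-\phi_{n-1}$ has spectrum $[0,4]$. The Schur complement of $H_1-z$ on the $\phi$ sites is $(L-zm)/z$. Counting negative eigenvalues shows that $N=1$ on $(-3,0)$. For $E>0$, $E\neq\Delta$, it gives

$$N(E)=1+\theta(E-\Delta)+\mathcal N(E),$$

where $\mathcal N(E)$ is the fraction of negative eigenvalues of $L-Em(E)$. Since $m_n\le6$ for $0<E\le1$,

$$N(E)-1\le C\sqrt E\qquad(E\geq0). \tag{11}$$

For $1<E<\Delta$ and for $E\geq2$, we have $Em_n>4$, so there are no states at these energies. Arbitrarily long runs of small $r_n$ occur, so the spectrum of $H_1$ contains the clean band $[0,1]$. That of $H$ therefore contains $[0,2]$.

At $E=\Delta+\epsilon$, $\mathcal N$ is the integrated density of states of the Anderson model $L-2+V$ at energy $a$, where

$$V_n=br_n,\qquad b=E/\epsilon,\qquad a=E(E+3)-2=19/4+O(\epsilon).$$

We use the contour method of Ref. [9]. For large ${\rm Im}\,\zeta$, expand ${\rm Tr}\ln(L-2+V-\zeta)$ in the hopping. The zeroth term is $\langle\ln(V_0-\zeta)\rangle$. The term of order $j\geq2$ is a sum over at most $2^j$ closed walks, with weights $\pm1/j$. Each walk contributes a factor $I_p=\langle(V_0-\zeta)^{-p}\rangle$ for each site that it visits $p$ times.

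The density $(x+1)b^{-x-1}V^x$ is analytic for ${\rm Re}\,V>0$. We may therefore replace the part $[3/4,35/4]$ of the integration path by a semicircle below the real axis. This continues $I_p$ to a function $I_p^+$ on the region $|{\rm Re}\,\zeta-19/4|<1/2$, ${\rm Im}\,\zeta>-1/2$, throughout which $|V-\zeta|>3$. The mirror-image path defines $I_p^-$. Both are also analytic in $b$ for large $|b|$ with $|\arg b|<\pi/8$, if the path ends with the segment from $35/4$ to $b$. Direct estimates give

$$|I_p^\pm|\le C3^{-p}|b|^{-1},\qquad |I_p^+-I_p^-|\le C3^{-p}|b|^{-x-1},$$

the second because the difference is an integral around a fixed circle.

The continued series thus converges like $\sum(2/3)^j$, and $\mathcal N$ is $-1/\pi$ times its imaginary part at $\zeta=a$. For real parameters, that imaginary part is the difference of the $\pm$ series divided by $2i$. Every walk visits at least two sites, so

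$$\mathcal N=(a/b)^{x+1}+O(|b|^{-x-2}).$$

Both terms are analytic in a sector around the positive $\epsilon$ axis. Cauchy's estimates give Eq. (6) and its derivatives. Since $\mathcal N\to0$ as $\epsilon\to0$, $N$ has no jump at $\Delta$.

On $[1/2,1]$, the increment $N(E+\delta)-N(E)$ is at most the fraction of eigenvalues of $L-Em(E)$ in $[0,C\delta]$. This is $O(\delta)$ by Wegner's bound for independent potentials of bounded density [10]. If two chain energies add up to nearly $\Delta$, the larger lies either in $[1/2,1]$ or in the range of Eq. (6). The convolution $dN*dN$, which is the density of states of $H$, is therefore bounded near $\Delta$.

We turn to Eq. (5). Let $\Lambda_1$ be the analog of $\Lambda$ for the chain. Because $v$ commutes with $1\otimes H_1'$, $\Lambda$ is obtained from $\Lambda_1$ by shifting both energies by $E''$ and integrating over $dN(E'')$. The Fermi factor in Eq. (4) is continuous at $T>0$. It is thus enough to prove the weak convergence

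$$\frac{2\eta\,\Lambda_1(dE,dE')}{(E-E')^2+4\eta^2}\;\longrightarrow\;D\,\delta(E)\,\delta(E')\,dE\,dE'. \tag{12}$$

From now on all operators refer to the chain. Put $z=\omega+i\eta$, $G=(H_1-z)^{-1}$, and

$$\rho_\eta(\omega)=\frac1\pi{\rm Tr}\,{\rm Im}\,G,\qquad s_\eta(\omega)=\frac1\pi{\rm Tr}(v\,{\rm Im}G\,v\,{\rm Im}G)=\frac{\eta^2}{\pi}\int\frac{\Lambda_1(dE,dE')}{|E-z|^2|E'-z|^2}.$$

Integrating the last kernel over $\omega$ gives the kernel in Eq. (12). At least a fixed fraction of that integral comes from $|\omega-E|<\eta$, and likewise from $|\omega-E'|<\eta$. Equation (12) therefore follows if $\int s_\eta\,d\omega\to D$, with no contribution from outside any neighborhood of $\omega=0$.

We express $s_\eta$ through bounded quantities. Let $\Gamma_d$ be the average of $\sum|G_{\alpha\alpha'}|^2$ over orbitals $\alpha$ in cell 0 and $\alpha'$ in cell $d$. Since $GvG=i[\hat n,G]$,

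$$s_\eta=\frac{\eta^2}{\pi}\sum_dd^2\,\Gamma_d,\qquad \sum_d\Gamma_d=\frac{\pi\rho_\eta}{\eta}.$$

For $n\geq0$, define $\mathcal T_n=4\eta^2\sum|G_{\alpha\alpha'}|^2$, with $\alpha$ in cells $\le0$ and $\alpha'$ in cells $>n$. Then $\langle\mathcal T_n\rangle=4\eta^2\sum_{d>n}(d-n)\Gamma_d$. Using $d^2\le2\ell^2+2(|d|-\ell)_+^2$, we find for any integer $\ell\geq0$

$$s_\eta=\frac1{2\pi}\sum_{n=-\infty}^{\infty}\langle\mathcal T_{|n|}\rangle,\qquad s_\eta\le2\eta\rho_\eta\ell^2+\sum_{n\geq\ell}\langle\mathcal T_n\rangle. \tag{13}$$

For any solution of Eq. (10), the flux $J_n={\rm Im}(\bar\phi_{n+1}u_n)$ satisfies

$$J_{n-1}-J_n=\eta\,(|u_n|^2+|\phi_n|^2+|\chi_n|^2).$$

Let $\psi^\pm$ be the solutions that decay at $\pm\infty$, and let $W=u_0^-\phi_1^+-\phi_1^-u_0^+$ be their Wronskian. Across the cut, $|G_{\alpha\alpha'}|=|\psi^-_\alpha\psi^+_{\alpha'}/W|$. Therefore

$$\mathcal T_n=\frac{4|J_0^-|\,J_n^+}{|W|^2}\le\frac{J_n^+}{J_0^+}\le1. \tag{14}$$

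The first inequality holds because the ratios $u_0^\pm/\phi_1^\pm$ have imaginary parts of opposite signs.

The constant $D$ comes from energies $\omega\sim\eta^{2/3}$. At $z=0$, the solution $u_n=1$, $\phi_n=\chi_n=0$ avoids the disorder. Special energies of this kind are well known [11]. Dunlap, Wu, and Phillips argued that one lying at a band edge leads to diffusion [12], and power-law bounds on wave-packet spreading have been proved for related chains [13]. We need the exact limit. For small $\omega>0$, define

$$\bar m=3+\frac{\langle r\rangle}{\Delta},\qquad k=\sqrt{\bar m\omega},\qquad \kappa=\frac{\eta}{k\omega},\qquad \xi_n=\frac{r_n-\langle r\rangle}{\Delta\bar m}.$$

Use the vector $\Psi_n=(u_n,y_n)$, with $y_n=\bar m\phi_{n+1}/k$, and rescale the flux to $J={\rm Im}(\bar yu)$. Rescaling $W$ in the same way leaves Eq. (14) unchanged. For bounded $\kappa$, Eq. (10) becomes $\Psi_n=M_n\Psi_{n-1}$, where $\det M_n=1$ and

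$$M_n=R-k\xi_n\begin{pmatrix}0&1\\0&k\end{pmatrix}+i\kappa k^2\begin{pmatrix}0&0\\1&0\end{pmatrix}+O(k^3),\qquad R=\begin{pmatrix}1&-k\\k&1-k^2\end{pmatrix}.$$

Consider a block of $p=\lceil c_0/k\rceil$ cells, with $c_0$ a small constant. Within it,

$$u_{n+j}=u_n-y_n\,k\sum_{i=1}^{j}(1+\xi_{n+i})+O(c_0^2)|\Psi_n|.$$

Since $|\xi_n|\le2/9$, the root mean square over $j\le p$ of the first two terms is at least a fixed multiple of $c_0|\Psi_n|$. This dominates the error for small $c_0$. Each cell lowers $J$ by at least $\kappa k^2|u|^2$, so every solution in every sample obeys

$$J_n-J_{n+p}\geq c\,\kappa k\,|\Psi_n|^2. \tag{15}$$

Because $J_n\le|\Psi_n|^2$, Eqs. (14) and (15) imply $\mathcal T_n\le Ce^{-c\kappa k^2n}$.

Next we remove the fast rotation, as in Ref. [14]. Let $\tau_1,\tau_2,\tau_3$ be the Pauli matrices, $\Omega=-i\tau_2$, and $\vartheta=2\arcsin(k/2)$. Then $R^n=e^{n\vartheta\Omega}+O(k)$ uniformly in $n$. The product $X_n=R^{-n}M_n\cdots M_1$ satisfies

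$$X_n-X_{n-1}=\Big\{\tfrac12k\xi_n[\Omega-\Theta_n+O(k)]+\tfrac i2\kappa k^2(\Omega+\Theta_n)+O(k^3)\Big\}X_{n-1},$$

where $\Theta_n=\tau_1\cos2n\vartheta+\tau_3\sin2n\vartheta$ and the $O(k)$ term is nonrandom.

Set $t=nk^2$ and $\gamma^2=\langle\xi^2\rangle$. The oscillating sums $k^2\sum e^{2in\vartheta}$ and $k^2\sum e^{4in\vartheta}$ are $O(k)$. By the functional central limit theorem, the accumulated driving term converges to a Brownian motion with drift. It is the sum of a martingale with bounded quadratic variation and a term of bounded variation. For such driving terms, solutions of linear recursions converge in law to the solution of the corresponding Itô equation [15]. As $k\to0$ with $\kappa$ convergent, we obtain

$$dX=\Big[\frac\gamma2\Omega\,dB_0+\frac{\gamma}{\sqrt8}(\tau_1dB_1+\tau_3dB_2)+\frac{i\kappa}{2}\Omega\,dt\Big]X, \tag{16}$$

with independent Brownian motions $B_j$. The inverse matrices, which propagate to the left, give the same equation with $\kappa\to-\kappa$. Itô's formula gives $dJ=-\tfrac\kappa2|X\Psi_0|^2dt$.

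For $\kappa>0$, the directions of $\Psi_0^\pm$ converge jointly with $X$. To see this, compare $\psi^+$ with the solution that starts from $X(t)^{-1}(1,0)$. Both have $J\geq0$ up to time $t$, so Eq. (15) bounds the sum of $|\Psi|^2$ over blocks by $C|\Psi_0|^2/(\kappa k)$. There are at least $ct/k$ blocks. The Wronskian of the two solutions is constant and never exceeds the product of their norms. Their initial directions thus differ by at most $C/(\kappa t)$, uniformly in $k$. The same bound relates the comparison solutions for $t$ and any $t'>t$, so they converge in the limiting process as well. The left half-line is treated identically.

In the limit, $J$ decreases strictly. Hence $J^+(t)>0>J^-(0)$ and $W\neq0$, so the expression for $\mathcal T$ in Eq. (14) is continuous and positive there. Dominated convergence in Eq. (13) gives

$$2\pi k^2s_\eta\to F(\kappa),\qquad 0<F(\kappa)\le C/\kappa.$$

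Since $d\omega/\omega=-\tfrac23\,d\kappa/\kappa$, any window $\kappa_1\le\kappa\le\kappa_2$ contributes

$$\int s_\eta\,d\omega\;\to\;\frac1{3\pi\bar m}\int_{\kappa_1}^{\kappa_2}F(\kappa)\frac{d\kappa}{\kappa}>0. \tag{17}$$

Three ranges of energy remain to be bounded.

(i) Suppose that $-1\le\omega\le0$, or that $\kappa>\kappa_2$. Let $P$ project onto the $\phi$ sites. Then $PGP=z(L-zm)^{-1}$ and ${\rm Im}(zm_n)\geq\eta$, so $\|P\,{\rm Im}G\,P\|\le|z|/\eta$. Now $\pi s_\eta$ is the squared Hilbert-Schmidt norm per cell of $({\rm Im}G)^{1/2}v\,({\rm Im}G)^{1/2}$. Since $v=Pv+vP$ and $\|v\|=1$,

$$s_\eta\le4|z|\rho_\eta/\eta.$$

For $\omega<0$, Eq. (11) gives $\rho_\eta\le C\eta|z|^{-3/2}$, so $s_\eta\le C|\omega|^{-1/2}$. Also $s_\eta\to0$ pointwise in the gap, so these energies contribute nothing in the limit. For positive energies, Eq. (11) gives

$$\int_0^{\omega}\rho_\eta\,d\omega'\le C\sqrt\omega\qquad(\omega\geq\eta). \tag{18}$$

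The range $\kappa>\kappa_2$ therefore contributes at most $C/\kappa_2$.

(ii) Suppose that $\kappa<\kappa_1$ and $\omega\le\omega_0$, with $\kappa_1$ and $\omega_0$ small. At $\kappa=0$, Eq. (16) gives $\ln|Xw|=\gamma B(t)/\sqrt8+\gamma^2t/8$ for a real unit vector $w$, where $B$ is a Brownian motion. For complex unit vectors it follows that $\langle|Xw|^{-1}\rangle\le\sqrt2\,e^{-\gamma^2t/16}$. Choose $t_*$ so that this is below $1/4$.

The discrete variables $|X_nw|^{-1}\le\|X_n\|$ are uniformly integrable, because $\langle\|X_n\|^2\rangle\le Ce^{Ck^2n}$. By compactness, leftward propagation over $\lfloor t_*/k^2\rfloor$ cells has mean inverse norm at most $1/2$, for all unit $w$ and all small $k$ and $\kappa$. The direction of $\Psi_n^+$ depends only on cells beyond $n$. Iteration therefore gives

$$\big\langle|\Psi_n^+|/|\Psi_j^+|\big\rangle\le Ce^{-ck^2(n-j)}\qquad(j\le n).$$

By Eq. (15), $J_0^+$ is at least $c\kappa$ times the mean of $|\Psi_j^+|^2$ over the multiples $j$ of $p$ in $[0,k^{-2}]$. Equation (14) and Jensen's inequality now yield

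$$\langle\mathcal T_n\rangle\le\langle\mathcal T_n^{1/2}\rangle\le C\kappa^{-1/2}e^{-ck^2n}.$$

Take $\ell\simeq Ck^{-2}\ln(1/\kappa)$ in Eq. (13). This gives $s_\eta\le C\eta\rho_\eta\omega^{-2}\ln^2\kappa+C\kappa/\omega$. By Eq. (18), each interval $[\omega,2\omega]$ contributes at most $C\kappa\ln^2\kappa$. Their sum is at most $C\kappa_1\ln^2\kappa_1$.

(iii) Suppose that $\omega$ is near a fixed $\omega_*\neq0$. If $\omega_*\neq\Delta$, then $(L-\omega_*m)\phi=0$ is an Anderson chain with a bounded, independent, identically distributed, nonconstant potential. For such a chain, the $n$-step transfer matrix $\mathcal M_n$ obeys $\langle|\mathcal M_nw|^{-q}\rangle\le Ce^{-cn}$ for some $0<q\le1$, uniformly in unit vectors $w$ [16]. Fix a length at which this is below $1/4$. By continuity, it stays below $1/2$ for complex $z$ near $\omega_*$, and it can be iterated as in (ii).

If $\omega_*=\Delta$, we use a fractional moment [17]. For $\psi^+$, the ratio $\phi_{n-1}/\phi_n$ equals $zr_n/(z-\Delta)$ plus a quantity that depends only on later cells. Averaging over $r_n$ bounds the mean of $|\phi_n/\phi_{n-1}|^{1/2}$ by $C|z-\Delta|^{1/2}\le1/2$. These averages can be taken successively from left to right.

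In both cases, $J_n^+\le C(|\phi_n|^2+|\phi_{n+1}|^2)$ and $J_0^+\geq\eta(|\phi_1|^2+|\phi_2|^2)$. Hence $\langle\mathcal T_n\rangle\le C\eta^{-1/2}e^{-cn}$. Taking $\ell\simeq C\ln(1/\eta)$ in Eq. (13) shows that any compact set of energies excluding 0 contributes $O(\eta\ln^2\eta)$. Far outside the spectrum, $s_\eta\le C\eta^2/\omega^4$.

We combine these bounds with Eq. (17), let $\eta\to0$, and then let $\kappa_1\to0$ and $\kappa_2\to\infty$. The result is

$$\lim_{\eta\to0}\int s_\eta\,d\omega=D=\frac1{3\pi\bar m}\int_0^\infty F(\kappa)\frac{d\kappa}{\kappa},\qquad 0<D<\infty.$$

By (iii), all of this weight collects at $\omega=0$. This proves Eq. (12), and with it Eq. (5).

Four points bear on the interpretation of the experiments.

(1) An increase of $\sigma$ as $T^2$ was attributed in Ref. [1] to the Kondo effect. Here it occurs without spins or interactions, as a consequence of $\mu>1$, so it does not by itself identify local moments. The law can also be unusually accurate. For $x=3$ and $z\nu=1$, one has $Q(y)=y^3+\pi^2y+Q(-y)$ with $Q(-y)\le6e^{-y}$. The metallic branch of the scaling function then has no power corrections beyond $T^2$.

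(2) A coherent 2D system can have a finite metallic conductivity that is arbitrarily small compared with $e^2/h$, and a critical conductivity with $x\neq0$. Dimensionality, finite-range hopping, and ergodicity therefore do not imply a minimum metallic conductivity or Wegner scaling. Any argument for either must make a further assumption, such as short-range correlation of the disorder.

(3) The scaling function gives a test with no free amplitude. Define $T_\times$ by $\sigma(n_c,T_\times)=\sigma(n_s,0)$. As $n_s\to n_c$, Eqs. (8) and (9) give

$$\frac{AT_\times^2}{\sigma(n_s,0)}\to\frac{\pi^2}{6}\,x\Big(x-\frac1{z\nu}\Big)\,Q(0)^{-2/x},\qquad Q(0)=\Gamma(x+1)(1-2^{1-x})\zeta(x),$$

where $\Gamma$ and $\zeta$ now denote the gamma and zeta functions. The ratio is about 2.8 for the exponents chosen above. This step uses only the thermal smearing of power-law functions of energy, a procedure familiar from mobility edges in three dimensions [18]. A different measured value would exclude that whole class of explanations.

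(4) The exponents of the model are not universal: $x$ is set by the distribution of the hybridization, and $z\nu$ by that of the traps. The proof relies on the separable form of $H$, and it does not show stability against uncorrelated disorder or interactions. It concerns the bulk conductivity rather than a finite sample with contacts. Why silicon selects $\mu\approx3$ remains open.

In summary, a 2D metal with $d\sigma/dT>0$, a continuously vanishing residual conductivity, and a $T$-dependent critical conductivity exists as an exact property of a lattice Hamiltonian. The laws that were inferred from data at finite $T$ hold in this model down to $T=0$.

---

[1] X. G. Feng, D. Popović, S. Washburn, and V. Dobrosavljević, Phys. Rev. Lett. **86**, 2625 (2001); arXiv:cond-mat/9903236.

[2] P. V. Lin and D. Popović, Phys. Rev. Lett. **114**, 166401 (2015). For a review, see D. Popović, arXiv:1603.06525.

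[3] F. Wegner, Z. Phys. B **25**, 327 (1976); E. Abrahams, P. W. Anderson, D. C. Licciardello, and T. V. Ramakrishnan, Phys. Rev. Lett. **42**, 673 (1979); V. Dobrosavljević, E. Abrahams, E. Miranda, and S. Chakravarty, *ibid.* **79**, 455 (1997).

[4] D. Belitz and T. R. Kirkpatrick, Rev. Mod. Phys. **66**, 261 (1994).

[5] Y. Meir, Phys. Rev. Lett. **83**, 3506 (1999).

[6] F. Wegner, Phys. Rev. B **19**, 783 (1979).

[7] S.-J. Xiong *et al.*, arXiv:cond-mat/9806206; M. Hilke, Phys. Rev. Lett. **91**, 226403 (2003). These are the closest earlier 2D constructions. They contain the idea of using a second dimension to spread states that avoid the disorder over a band of energies.

[8] J. Bellissard, A. van Elst, and H. Schulz-Baldes, J. Math. Phys. **35**, 5373 (1994); J.-M. Bouclet, F. Germinet, A. Klein, and J. H. Schenker, J. Funct. Anal. **226**, 301 (2005).

[9] F. Constantinescu, J. Fröhlich, and T. Spencer, J. Stat. Phys. **34**, 571 (1984).

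[10] F. Wegner, Z. Phys. B **44**, 9 (1981).

[11] K. Ishii, Prog. Theor. Phys. Suppl. **53**, 77 (1973).

[12] D. H. Dunlap, H.-L. Wu, and P. W. Phillips, Phys. Rev. Lett. **65**, 88 (1990).

[13] M. Drabkin, W. Kirsch, and H. Schulz-Baldes, arXiv:1207.0295, where a rescaling like our $\Psi_n$ is used; L. Li, W. Wang, and S. Zhang, arXiv:2601.08796.

[14] E. Kritchevski, B. Valkó, and B. Virág, Commun. Math. Phys. **314**, 775 (2012).

[15] T. G. Kurtz and P. Protter, Ann. Probab. **19**, 1035 (1991).

[16] R. Carmona, A. Klein, and F. Martinelli, Commun. Math. Phys. **108**, 41 (1987). The bound for real vectors extends to complex ones by taking real and imaginary parts.

[17] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).

[18] J. E. Enderby and A. C. Barnes, Phys. Rev. B **49**, 5062 (1994).
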